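\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bC}{\mathbf C}
\newcommand{\bS}{\mathbf S}
\newcommand{\cN}{\mathcal N}
\newcommand{\fs}{\mathfrak s}

\title[Stability of relativistic deflagration bubbles]{Radial stability and the Darrieus--Landau threshold for self-similar deflagration bubbles of the relativistic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subsonic bubble in a cosmological first-order phase transition is modeled by a self-similar relativistic flow with two spherical fronts: a phase boundary and a precursor shock. We prove that all such bubbles are nonlinearly asymptotically stable in spherical symmetry, provided that the entropy jump at the phase boundary is nondecreasing in its speed. This includes local thermal equilibrium. Without symmetry, we show that a purely growing mode exists if and only if the slope of the wall law exceeds an explicit threshold. The equations of state and the strengths of both fronts are arbitrary, and no numerical computation is used.
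\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

In \cite{KS,EKNS}, and in much of the literature on first-order phase transitions in the early universe, a growing bubble of the new phase is described by a self-similar solution of the relativistic Euler equations. A subsonic bubble is called a \emph{deflagration}. Its wall encloses fluid at rest and pushes a compressed shell bounded by a shock. Predictions of wall speeds and of gravitational wave spectra assume that these solutions attract the dynamics.

This assumption is supported by simulations \cite{KLNZ,LV} and by a quasi-static argument on the sign of the force acting on the wall \cite{ALV}. Linearized stability has been analyzed for a planar wall between constant states \cite{Link,HKLLM,MM1}, where a Darrieus--Landau instability occurs below a critical speed. M\'egevand and Membiela \cite[Section~I]{MM2} point out that the spherical case and the nonlinear regime have not been treated. In the spherical problem, sound waves return to the wall from the center and from the shock, the flow in the shell is not explicit, and a corrugated shock emits vorticity. In this paper we settle the nonlinear stability of deflagrations in spherical symmetry, and we determine exactly when a spherical deflagration has a purely growing corrugation.

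The equations, on Minkowski space $(\mathbb R^{1+3},\mathbf g)$ with signature $(-,+,+,+)$, are
\begin{equation}\label{euler}
\partial_a\big(Ts\,u^au^b+p\,\mathbf g^{ab}\big)=0 .
\end{equation}
Here $u$ is the four-velocity, $T$ the temperature, $p=p_\pm(T)$ the pressure and $s=dp/dT$ the entropy density. The sign $+$ refers to the old phase and $-$ to the new one. We assume only that $p_\pm$ are smooth, that $s>0$, and that the sound speed $c$, given by $c^2=d\ln T/d\ln s$, lies in $(0,1)$.

On either side of a timelike front with outward unit normal $N$, define $y$ by $\sinh y=-u\cdot N$, and set
\begin{equation}\label{vars}
v=\tanh y,\quad A=T\cosh y,\quad q=T\sinh y,\quad n=s\cosh y,\quad j=s\sinh y .
\end{equation}
Thus $v$ is the speed of the front relative to the fluid and $j$ is the entropy flux through it. Let $\pi=Tu_a\,dx^a$. Its pullback $\pi^\top$ to the front has length $A$, so the Rankine--Hugoniot conditions read
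\begin{equation}\label{RH}
[Aj]=0,\qquad [p+qj]=0,\qquad [\pi^\top/A]=0 .
\end{equation}
A subsonic wall needs one more condition, the \emph{wall law}
\begin{equation}\label{law}
\mathcal K(T_-,y_-)=0,\qquad \mathcal K\ \text{smooth},\quad d\mathcal K\ne0 .
\end{equation}
From now on, subscripts $\pm$ denote values on the two sides of the wall. Since \eqref{RH} locally determines $(T_+,y_+)$ from $(T_-,y_-)$, laws involving both sides are covered by \eqref{law}.

The admissible states $(T_\pm,y_\pm)$ form a curve, and a dot will denote a derivative along it, in a regular parametrization. The entropy produced in the wall is measured by
\[
\Sigma:=\ln(j_-/j_+)=\ln(A_+/A_-).
\]
We call the law \emph{monotone} at a given bubble if the curve can be oriented so that, at the states of this bubble,
\begin{equation}\label{M}
\dot y_-\ge0,\qquad \dot\Sigma\ge0 .
\end{equation}
The two extreme cases are local thermal equilibrium $\Sigma\equiv0$ (see \cite{ALV}) and a prescribed speed $v_-$. Laws in which $v_-$ is a nonincreasing function of $T_+$ are also monotone (Remark~\ref{r:laws}).

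\subsection{Results}
We summarize the results here. Precise statements appear in the indicated sections.

\subsubsection{Profiles} (Section~\ref{s:profiles})
The analysis uses only a few sign properties of the profile, which hold for every deflagration. We prove these, and we check that in the bag model every pair $0<v_+<v_-<1/\sqrt3$ is attained.

\subsubsection{Spectral stability} (Sections~\ref{s:frame} and~\ref{s:sl})
Under \eqref{M} there is no growing or neutral spherically symmetric mode, oscillatory or not (Theorem~\ref{t:radial}). Without symmetry, a purely growing mode exists if and only if $\dot A_+<0$, that is, if and only if
\begin{equation}\label{DL}
\Big(\frac{1-v_+v_-}{v_--v_+}+\frac{v_-}{c_-^2}\Big)\dot\Sigma>\Big(1-\frac{v_-^2}{c_-^2}\Big)\dot y_- .
\end{equation}
When \eqref{DL} holds, each large angular momentum $\ell$ carries a corrugation growing like $t^{\lambda_\ell}$ with $\lambda_\ell\asymp\ell$ (Theorem~\ref{t:DL}). In particular, a wall in local thermal equilibrium never has a purely growing mode, and a wall of prescribed speed always does.

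\subsubsection{Linear and nonlinear stability} (Section~\ref{s:stab})
Under \eqref{M}, small spherically symmetric perturbations of the flow behind the shock and of the two fronts give global solutions with no further discontinuity. These converge to the bubble at a rate $t^{-\gamma}$, $\gamma>0$, and the speeds of both fronts converge at the same rate (Theorem~\ref{t:main}).

\subsection{Discussion and open problems}
For slow walls with $v_+$ proportional to $T_c-T_+$, where $T_c$ is the critical temperature, the condition $\dot A_+<0$ becomes $v_+^2<(T_c-T_+)/T_c$ at leading order. This is the planar critical velocity of \cite{HKLLM,MM1,MM2}. Theorem~\ref{t:DL} shows that the threshold for purely growing modes is determined at the wall alone, whatever the shell and the shock. Spherical flames in an incompressible fluid were treated in \cite{IL}, and planar nonrelativistic phase boundaries in \cite{BG}. Global spherical shocks driven by a piston are constructed in \cite{Lai,ZYZ}; there the inner boundary is prescribed and encloses no fluid.

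Several of our tools are borrowed. The Liouville reduction of a $2\times2$ hyperbolic eigenvalue problem to a quadratic Sturm--Liouville pencil, with a shock giving an eigenvalue-dependent boundary condition, was used for hydraulic shocks in \cite{SYZ,FRYZ}. We also use Alinhac's good unknown \cite{Al}, and we combine a damping estimate with Duhamel's formula as in \cite{YZ}. What is specific here is the sign structure at the wall (Lemmas~\ref{l:wall} and~\ref{l:flux}), its coupling to the core, and the comparison argument that controls the vorticity emitted by the shock (Lemma~\ref{l:H}).

Some questions remain open. We do not exclude \emph{oscillatory} nonspherical instabilities when \eqref{DL} fails. Supersonic bubbles (hybrids and detonations \cite{EKNS}) contain sonic points and are not considered. Finally, \eqref{RH} neglects surface tension, as the self-similar description does. In the planar theory it cuts off the instability at very short wavelengths.

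\section{Self-similar profiles}\label{s:profiles}

For smooth flows, \eqref{euler} is equivalent to
\begin{equation}\label{smooth}
\partial_a(su^a)=0,\qquad i_u\,d\pi=0 .
\end{equation}
We use the coordinates $t=e^\tau\cosh\eta$, $r=e^\tau\sinh\eta$, and write $\xi=\tanh\eta=r/t$ and $\sigma=\sinh^2\eta$. For a radial flow with velocity $\tanh\theta$, we define \eqref{vars} at every point using the cones $\eta=\mathrm{const}$, so that $y=\eta-\theta$. Then $\pi=-e^\tau(A\,d\tau+q\,d\eta)$ and $su=e^{-\tau}(n\partial_\tau-j\partial_\eta)$, and \eqref{smooth} becomes
\begin{equation}\label{cons}
(\partial_\tau+1)q=\partial_\eta A,\qquad (\partial_\tau+3)(\sigma n)=\partial_\eta(\sigma j).
\end{equation}
Set
\[
\rho=\frac sT,\qquad m=\frac{1-v^2}{c^2-v^2},\qquad b=\frac{v(1-c^2)}{c^2-v^2},\qquad
\chi=1-\frac v\xi=\frac{\sinh\theta}{\sinh\eta\cosh y}.
\]
In each phase define $z$ by $dz=dT/(cT)$. Where $v^2\neq c^2$, \eqref{cons} can be written for $U=(z,\theta)$ as
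\begin{equation}\label{sys}
\bM U_\tau+JU_\eta+\mathbf f=0,\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \bM=cm\,I+bJ,\quad
\mathbf f=\frac{2c\chi}{c^2-v^2}\binom cv .
\end{equation}
The eigenvalues of $\bM$ are $(1\mp cv)/(c\mp v)$. If $|v|<c$ they are positive, the Riemann invariant $z+\theta$ travels towards larger $\eta$, and $z-\theta$ travels towards smaller $\eta$. Self-similar flows satisfy
\begin{equation}\label{ode}
(c^2-v^2)z'=-2cv\chi,\qquad (c^2-v^2)\theta'=-2c^2\chi .
\end{equation}

\begin{definition}
A \emph{deflagration bubble} is a self-similar flow $\bar U(\eta)$ with a wall at $\eta_w>0$ and a shock at $\eta_s>\eta_w$, satisfying \eqref{RH}--\eqref{law} and the following conditions.
\begin{enumerate}
\item The \emph{core} $[0,\eta_w]$ contains phase $-$, uniform and at rest.
\item The \emph{shell} $[\eta_w,\eta_s]$ contains a smooth flow of phase $+$.
\item Beyond $\eta_s$, phase $+$ is uniform and at rest.
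\item At the wall, $0<v_+<v_-<c_-$. Note that $v_-=\tanh\eta_w$.
\item The shock is supersonic upstream, and $0<v<\min(c,\xi)$ just behind it.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:profile}
Throughout the shell, $0<v<\min(c,\xi)$. Hence $m>0$, $b>0$ and $0<\chi<1$.
\end{lemma}

\begin{proof}
At $\eta_s$ we have $|v|<c$ and $\theta>0$. As long as these hold, $\theta'<0$, so $\theta$ increases inward and $\chi$ stays positive. By \eqref{ode} and smoothness, $c^2-v^2$ cannot vanish where $\chi>0$. Both inequalities therefore hold down to $\eta_w$. Finally $y'=1-\theta'>0$, so $v\ge v_+>0$.
\end{proof}

Profiles are usually computed numerically \cite{KS,EKNS}. For completeness we show that they exist in the bag model $p_+=a_+T^4-\epsilon_+$, $p_-=a_-T^4$, where $c^2=1/3$.

\begin{proposition}
For any $0<v_+<v_-<1/\sqrt3$ there are $a_\pm,\epsilon_+>0$ and a deflagration bubble with these wall speeds and with $\Sigma=0$.
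\end{proposition}

\begin{proof}
Fix $a_+$ and $T_+$, and let $\tanh\eta_w=v_-$. In this model $p+qj=\frac14Aj\,(3v+1/v)$, minus $\epsilon_+$ in phase $+$. The conditions $A_-=A_+$, $[Aj]=0$ and $[p+qj]=0$ determine in turn $T_-$, $a_-$ and $\epsilon_+$. The last is positive because $3v+1/v$ decreases on $(0,c)$. The same formula shows that an admissible shock to a state at rest can be placed wherever $v\xi=c^2$ and $v<c$.

Solve \eqref{ode} outward from $\eta_w$. While $v<c$ we have $\theta>0$, $\theta'<0$ and $y'>1$, so $v\to c$ at some finite $\eta_*$. If $\theta(\eta_*)>0$, then $v\xi>c^2$ near $\eta_*$. Since $v\xi<c^2$ at $\eta_w$, a shock can be placed in between.

Suppose that $\theta(\eta_*)=0$. Then $\tanh\eta_*=c$, and $h:=\eta_*-y=(\eta_*-\eta)+\theta\ge\theta$. By \eqref{ode}, $-h\theta'/\theta$ is a smooth function of $(\eta,\theta)$ equal to $1$ at $(\eta_*,0)$, so $-\theta'/\theta=1/h+O(1)$. Hence
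\[
(\ln(h/\theta))'=\theta'/h+O(1).
\]
As $\theta'<0$, the ratio $h/\theta$ is bounded above. But then $\int^{\eta_*}\theta'/h=-\infty$, so $h/\theta\to0$. This contradicts $h\ge\theta$.
\end{proof}

\section{Spectral framework and front conditions}\label{s:frame}

We fix a deflagration bubble. In this section and the next, all coefficients are evaluated on it.

\subsection{Linearization}
Let $Y_\ell$ be a spherical harmonic of degree $\ell$, and let $L=\ell(\ell+1)$. We perturb $(z,\theta)$ by $VY_\ell$, where $V=(\delta z,\delta\theta)$, and add a tangential four-velocity $\psi\nabla_{S^2}Y_\ell$. We move the fronts to $\eta_w+\zeta_w(\tau)Y_\ell$ and $\eta_s+\zeta_s(\tau)Y_\ell$. The fluid ahead of the shock, which no signal from the bubble can reach, is unperturbed. By \eqref{vars},
\begin{equation}\label{alg}
\begin{aligned}
\delta A&=A(c\,\delta z-v\,\delta\theta),& \delta j&=n\big(\tfrac vc\,\delta z-\delta\theta\big),\\
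\delta n&=\rho m\,\delta A-b\,\delta j,& \delta q&=-b\,\delta A+c^2m\rho^{-1}\delta j .
\end{aligned}
\end{equation}
With $\Psi=T\psi\sinh\eta$ we have $\delta\pi=e^\tau\big(\Psi\,dY_\ell-(\delta A\,d\tau+\delta q\,d\eta)Y_\ell\big)$. The bubble satisfies $d\pi=0$, so the linearization of \eqref{smooth} is
\begin{equation}\label{lin}
\begin{gathered}
(\partial_\tau+1)\delta q=\partial_\eta\delta A,\qquad
(\partial_\tau+3)(\sigma\delta n)=\partial_\eta(\sigma\delta j)+L\rho\Psi,\\
(\partial_\tau+1)\Psi+\delta A=v\,(\partial_\eta\Psi+\delta q).
\end{gathered}
\end{equation}
For $\ell=0$ there is no $\Psi$, and the first two equations are equivalent to
\begin{equation}\label{linrad}
\bM V_\tau+JV_\eta+\bC V=0,\qquad \bC=\partial_U\mathbf f .
\end{equation}

A \emph{mode} is a nonzero bounded solution of \eqref{lin} and of the front conditions below that is proportional to $e^{(\lambda-1)\tau}$. It displaces the fronts by an amount of order $t^\lambda$, so it decays relative to the bubble exactly when $\Re\lambda<1$. It is \emph{purely growing} if $\lambda$ is real and $\lambda>1$.

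The remaining perturbations are the axial ones, $\delta\pi=e^\tau\Psi\,{*dY_\ell}$. They obey $(\partial_\tau+1)\Psi=v\partial_\eta\Psi$ and $[\Psi/A]=0$. Since $\Psi=0$ ahead of the shock, they give no modes.

\subsection{The fronts}
At a front with displacement $\zeta$, set $\omega=\zeta_\tau+\zeta$. The front variables of \eqref{vars} change by
\[
\Delta z=\delta z+\bar z'\zeta,\qquad \Delta y=\omega-\delta\theta-\bar\theta'\zeta,
\]
since angular terms enter $u\cdot N$ only at second order. Put
\[
\alpha=\frac{\Delta A}q=\Delta y+\frac cv\Delta z,\qquad
\beta=\frac{\Delta j}n=\Delta y+\frac vc\Delta z,\qquad
X_1=-\frac{\delta A}q,\qquad X_2=-\frac{\delta j}n .
\]
By \eqref{ode},
\begin{equation}\label{X}
X_1=\omega-\alpha,\qquad X_2=\omega+2\chi\zeta-\beta .
\end{equation}
Since $d(p+qj)=n\,dA+q\,dj$ and $nq=Aj$, the linearization of \eqref{RH} is
\begin{equation}\label{linRH}
[v\alpha+\beta/v]=0,\qquad [\alpha+\beta]=0,\qquad [v(\Psi/q-\zeta)]=0,
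\end{equation}
the last condition being present only for $\ell\ge1$.

Ahead of the shock, $\alpha=\beta=\omega_s$, $v=\xi$ and $\Psi=0$. Solving \eqref{linRH} for the values behind the shock gives
\begin{equation}\label{shock}
X_1=-\fs\,\omega_s,\qquad X_2=\fs\,\omega_s+2\chi\zeta_s,\qquad \Psi=-\frac{q\chi\xi}v\,\zeta_s,
\qquad \fs:=\chi\,\frac{1-v\xi}{1-v^2}>0 .
\end{equation}

At the wall, $(\Delta z_\pm,\Delta y_\pm)=\kappa\,(\dot z_\pm,\dot y_\pm)$ for some $\kappa(\tau)$. We introduce the constants
\[
\alpha_\pm=\frac{\dot A_\pm}{q_\pm},\quad \beta_\pm=\frac{\dot j_\pm}{n_\pm},\quad
D=-\dot z_-,\quad P_1=\dot y_--\alpha_+,\quad P_2=\dot y_--\beta_+,
\]
\[
\mu=\frac{v_-}{c_-},\qquad \nu=\frac{v_+}{v_-},\qquad \chi_+=1-\nu,\qquad \bar v=\frac{v_--v_+}{1-v_+v_-}.
\]
The last four lie in $(0,1)$. Writing $\vartheta=\delta\theta_-$, we obtain from \eqref{X} the wall conditions
\begin{equation}\label{wall}
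\delta z_-=-D\kappa,\qquad \omega_w=\vartheta+\dot y_-\kappa,\qquad
X_{1+}=\vartheta+P_1\kappa,\qquad X_{2+}=\vartheta+P_2\kappa+2\chi_+\zeta_w .
\end{equation}
In the core $\Psi=q\psi$, so for $\ell\ge1$ the last condition in \eqref{linRH} is
\begin{equation}\label{tang}
\psi_-=\chi_+\zeta_w+\nu\,\Psi_+/q_+ .
\end{equation}

\begin{lemma}\label{l:wall}
Under \eqref{M},
\[
D>0,\qquad P_1>0,\qquad P_2>\chi_+\dot y_-\ge0,\qquad \beta_+-\nu\alpha_+\ge0 .
\]
Moreover, $\alpha_+<0$ if and only if \eqref{DL} holds.
\end{lemma}

\begin{proof}
We have $\alpha_-=\dot y_--D/\mu$ and $\beta_-=\dot y_--\mu D$. The two expressions for $\Sigma$ give
\[
\alpha_-=\nu\alpha_+-\dot\Sigma/v_-,\qquad \beta_+=\nu\beta_--v_+\dot\Sigma .
\]
Inserting these in $\alpha_++\beta_+=\alpha_-+\beta_-$ yields $\beta_--\alpha_+=\dot\Sigma/\bar v$. Therefore
\begin{equation}\label{P}
P_1=\mu D+\dot\Sigma/\bar v,\qquad P_2=\chi_+\dot y_-+\nu\mu D+v_+\dot\Sigma,\qquad
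\beta_+-\nu\alpha_+=\nu(1/\bar v-v_-)\dot\Sigma .
\end{equation}
Also $P_1+P_2=2\dot y_--\alpha_--\beta_-=(\mu+1/\mu)D$, so
\[
(1/\mu-\nu\mu)D=\chi_+\dot y_-+(1/\bar v+v_+)\dot\Sigma .
\]
If $\dot y_-=\dot\Sigma=0$, the whole tangent vector would vanish. Hence $D>0$, and \eqref{P} gives the other inequalities. Finally, eliminating $D$ from $\alpha_+=\dot y_--P_1$ and using $\chi_+/\bar v+v_+=1/v_-$, we get
\begin{equation}\label{alpha}
(1-\nu\mu^2)\alpha_+=(1-\mu^2)\dot y_--(1/\bar v+v_-/c_-^2)\dot\Sigma ,
\end{equation}
which proves the last assertion.
\end{proof}

\begin{remark}\label{r:laws}
Identities \eqref{P} and \eqref{alpha} hold for any law. If $\dot y_-\ge0$ and $\dot\Sigma<0$, they give $\alpha_+>0$ and $\beta_+<\nu\alpha_+$. Then $(c_+/v_+-v_+/c_+)\dot z_+=\alpha_+-\beta_+>0$. Thus $\dot y_-\ge0$ and $\dot T_+\le0$ together imply \eqref{M}.
\end{remark}

\subsection{Two energy identities}
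Let $\bS(\eta)$ be a real linear combination of $I$ and $J$. Multiplying \eqref{linrad} by $\bS V$ gives
\begin{equation}\label{energy}
\tfrac12\partial_\tau(V\cdot\bS\bM V)+\partial_\eta\Phi+Q=0,\qquad
\Phi=\tfrac12V\cdot\bS JV,\quad Q=V\cdot(\bS\bC-\tfrac12\bS'J)V .
\end{equation}
Let $B=\int_{\eta_w}^\eta b$.

\begin{lemma}\label{l:sym}
\textup{(a)} In the core and in the shell, $\bS_1=e^{4B}\sigma Anc^{-1}(cI-vJ)^2$ gives
\[
\Phi=-e^{4B}\sigma\,\delta A\,\delta j,\qquad
Q=e^{4B}\sigma m\big(3\rho\,\delta A^2+c^2\rho^{-1}\delta j^2\big).
\]
\textup{(b)} In the core, $\bS_2=\varpi I$ with $\varpi=\xi^2/(c^2-\xi^2)$ gives $\Phi=\varpi\,\delta z\,\delta\theta$ and $Q\ge0$.
\end{lemma}

\begin{proof}
(a) The formula for $\Phi$ follows from \eqref{alg}. Any value of $V$ at a point $\eta>0$ is attained by a stationary solution of \eqref{linrad}, so $Q$ can be computed as $-\Phi'$ on such solutions. For these, \eqref{lin} and \eqref{alg} give
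\[
(\sigma\,\delta A\,\delta j)'=\sigma(\delta j\,\delta q+3\,\delta A\,\delta n)
=\sigma\big(3\rho m\,\delta A^2+c^2m\rho^{-1}\delta j^2-4b\,\delta A\,\delta j\big).
\]
The weight $e^{4B}$ removes the last term.

(b) In the core, $\varpi'/\varpi=2c^2/((c^2-\xi^2)\sinh\eta\cosh\eta)$ and $\bC V=(\varpi'/\varpi)\,\delta\theta\,(1,\xi/c)$. Hence $Q=\varpi'\xi\,\delta\theta^2/c\ge0$.
\end{proof}

\section{Sturm--Liouville analysis}\label{s:sl}

Throughout this section we assume \eqref{M} and $\Re\lambda\ge1$. For a mode, $\omega=\lambda\zeta$ at each front.

\subsection{Reduction to the wall}
In the shell set $f=-\delta A/\lambda$, $g=\sigma\delta j$ and $k=\Psi-f$. The function $k$ measures the vorticity and can be ignored when $\ell=0$. By \eqref{lin} we have $\delta q=-f'$, and \eqref{alg}--\eqref{lin} become
\begin{equation}\label{fgk}
\begin{aligned}
-f'&=\lambda bf+\frac{c^2m}{\rho\sigma}\,g,\qquad\qquad k'=\frac\lambda v\,k,\\
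-g'&=(\lambda+2)bg+\lambda(\lambda+2)\rho\sigma m f+L\rho(f+k).
\end{aligned}
\end{equation}
From now on $(f,g,k)$ denotes the solution satisfying \eqref{shock} with $\zeta_s=-1$:
\begin{equation}\label{data}
f=\fs q,\qquad g=\sigma n(\fs\lambda+2\chi),\qquad k=\frac{q\chi(\xi-v)}{v(1-v^2)}\qquad\text{at }\eta_s .
\end{equation}
The restriction of any mode to the shell is a multiple of this solution. In both cases considered below we shall see that $f(\eta_w)\ne0$, and that
\[
Z:=\frac{q\,g}{\sigma n\,f}(\eta_w)
\]
satisfies $Z+\lambda+2\chi_+\ne0$. The shell then imposes exactly the relation $\lambda X_{2+}+ZX_{1+}=0$. By \eqref{wall}, this is
\begin{equation}\label{Theta}
\vartheta=-\Theta\kappa,\qquad
\Theta:=\frac{P_1Z+P_2\lambda+2\chi_+\dot y_-}{Z+\lambda+2\chi_+}.
\end{equation}
If $\kappa=0$, then $\vartheta$, $\zeta_w$ and $X_{1+}$ vanish, so the perturbation vanishes in the shell. By \eqref{wall}--\eqref{tang} its core traces vanish too, and it is zero in the core by uniqueness for ordinary differential equations. Thus every mode has $\kappa\ne0$.

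\subsection{Spherically symmetric modes}

\begin{theorem}\label{t:radial}
Under \eqref{M}, a deflagration bubble has no mode with $\ell=0$ and $\Re\lambda\ge1$.
\end{theorem}

\begin{proof}
The Liouville transformation $\tilde f=e^{\lambda B}f$, $\tilde g=e^{(\lambda+2)B}g$ turns \eqref{fgk} into
\[
\tilde g=-e^{2B}\frac{\rho\sigma}{c^2m}\,\tilde f',\qquad
\Big(e^{2B}\frac{\rho\sigma}{c^2m}\,\tilde f'\Big)'=\lambda(\lambda+2)\,e^{2B}\rho\sigma m\,\tilde f .
\]
Multiply the second equation by the conjugate of $\tilde f$ and integrate over the shell. By \eqref{data}, the boundary term at $\eta_s$ is a positive multiple of $\fs\lambda+2\chi$. Hence
\[
(g\bar f)(\eta_w)=I_2\,\lambda(\lambda+2)+I_1\lambda+I_0,\qquad I_0,I_1,I_2>0 .
\]
After multiplication by $\bar\lambda$, or by $\bar\lambda+2$, each term on the right has positive real part. So $f(\eta_w)\ne0$ and, by convexity,
\begin{equation}\label{pos}
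\Re\big(Z(\bar\lambda+a)\big)>0\qquad\text{for }0\le a\le2 .
\end{equation}
In particular $Z+\lambda+2\chi_+\ne0$.

By Lemma~\ref{l:wall}, $a_1=2\chi_+$ and $a_2=2\chi_+\dot y_-/P_2$ lie in $[0,2]$. Now $\Theta$ is a positive multiple of
\[
\big(P_1Z+P_2(\lambda+a_2)\big)\big(\bar Z+(\bar\lambda+a_1)\big).
\]
Each of the four products has positive real part, the two mixed ones by \eqref{pos}. Thus $\Re\Theta>0$, and a mode would satisfy
\[
\Re(\delta z_-\bar\vartheta)=D|\kappa|^2\,\Re\Theta>0 .
\]
On the other hand, integrate the Hermitian version of \eqref{energy} over the core with $\bS=\bS_2$. This gives
\[
\varpi(\eta_w)\Re(\delta z_-\bar\vartheta)=-(\Re\lambda-1)\int_0^{\eta_w}\bar V\cdot\bS_2\bM V-\int_0^{\eta_w}Q\le0,
\]
a contradiction.
\end{proof}

\begin{remark}
Some assumption on the law is needed. Fix a real $\lambda>1$ and put $\kappa=1$. Then \eqref{wall} consists of four linear equations for five unknowns: $\dot z_-$, $\dot y_-$, $\zeta_w$, and the amplitudes in the core and the shell. A nonzero solution has $(\dot z_-,\dot y_-)\neq0$, by the argument following \eqref{Theta}. So every bubble is radially unstable for some nonmonotone law.
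\end{remark}

\subsection{Corrugations with real growth rates}
Now let $\ell\ge1$ and let $\lambda\ge1$ be real. The data \eqref{data} are positive. By \eqref{fgk}, $f$, $g$ and $k$ are positive in the whole shell, $f$ is decreasing and $k$ is increasing. Thus $Z>0$, and
\[
\epsilon:=(k/f)(\eta_w)
\]
is positive and bounded independently of $\lambda$ and $\ell$.

\begin{lemma}\label{l:H}
We have $Z>\nu\big(2+(\lambda+2)\epsilon\big)$. Moreover $Z\ge c_0\ell$, with $c_0>0$ independent of $\lambda$ and $\ell$.
\end{lemma}

\begin{proof}
Let $E=\rho\sinh\eta\cosh\eta$ and
\[
H=g-E\big(2f+(\lambda+2)k\big).
\]
Since $Eq=\sigma nv/\xi$, the first claim is that $H(\eta_w)>0$. At the shock, \eqref{data} gives
\[
H(\eta_s)=\lambda\sigma n\chi\,\frac{v(1-\xi^2)}{\xi(1-v^2)}>0 .
\]
Put $\Gamma=(\lambda+2)b-2c^2m/\xi$. By \eqref{ode}, $\rho'/\rho=-2\chi b$. Using also $c^2m-vb=1$, we find $\Gamma E+E'=\lambda bE-\rho$. Differentiate $H$ using \eqref{fgk}, and substitute $g=H+E(2f+(\lambda+2)k)$. The result is
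\[
-H'=\Gamma H+(L-2)\rho(f+k)+\lambda(\lambda+2)\rho\sigma mf
+\lambda\big((\lambda+2)(b+1/v)E-\rho\big)k .
\]
Here $L\ge2$ and $E/v>E/\xi>\rho$. So $-H'\ge\Gamma H$, and $H>0$ throughout the shell.

For the second claim, $R=g/f$ satisfies
\[
-R'=2bR+\lambda(\lambda+2)\rho\sigma m+L\rho\Big(1+\frac kf\Big)-\frac{c^2m}{\rho\sigma}R^2\ge c_1L-c_2R^2,
\]
where $c_1,c_2>0$ depend only on the bubble. Since $R(\eta_s)>0$, comparison gives
\[
R(\eta_w)\ge\sqrt{c_1L/c_2}\,\tanh\big(\sqrt{c_1c_2L}\,(\eta_s-\eta_w)\big).\qedhere
\]
\end{proof}

To describe the core, set $\xi=c\tanh\varrho$, so that $\tanh\varrho=\mu$ at the wall. Let $\phi>0$ be the solution of
\begin{equation}\label{phi}
\phi''=\big(\lambda^2+L/\sinh^2\varrho\big)\phi,\qquad \phi\sim\varrho^{\ell+1}\ \text{ as }\varrho\to0,
\end{equation}
and let $\mathcal B$ be the value of $\phi'/\phi-\coth\varrho$ at the wall.

\begin{lemma}\label{l:core}
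Every bounded solution in the core that is proportional to $e^{(\lambda-1)\tau}$ satisfies
\begin{equation}\label{core}
(\lambda+1)\vartheta-L\psi_-+\mathcal B\,\delta z_-=0 .
\end{equation}
Conversely, if $\lambda>1$ and $\ell\ge2$, any traces satisfying \eqref{core} come from such a solution. Moreover $\mathcal B>0$, and $\mathcal B\le\ell/\mu$ when $\lambda\le\ell+1$.
\end{lemma}

\begin{proof}
In the core, the perturbations $\mathsf z$ of $z$ and $\mathbf u$ of the velocity solve
\[
\partial_t\mathsf z+c\operatorname{div}\mathbf u=0,\qquad \partial_t\mathbf u+c\nabla\mathsf z=0 .
\]
Write $\mathsf z=t^{\lambda-1}\hat z(\xi)Y_\ell$ and $\mathbf u=t^{\lambda-1}\big(\hat\theta(\xi)Y_\ell\,e_r+\hat\psi(\xi)\nabla_{S^2}Y_\ell\big)$. The equations become
\begin{gather}
(\lambda-1)\hat z-\xi\hat z'+c\big(\hat\theta'+(2\hat\theta-L\hat\psi)/\xi\big)=0,\label{mass}\\
(\lambda-1)\hat\theta-\xi\hat\theta'+c\hat z'=0,\qquad
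(\lambda-1)\hat\psi-\xi\hat\psi'+c\hat z/\xi=0 .\label{mom}
\end{gather}
The wave equation for $\mathsf z$ reduces to \eqref{phi}, and boundedness forces $\hat z$ to be a multiple of $\phi\,(\cosh\varrho)^{1-\lambda}/\sinh\varrho$. Eliminating $\hat\theta'$ with \eqref{mom} shows that \eqref{mass} is equivalent to
\[
(\lambda+1)\hat\theta-L\hat\psi+\partial_\varrho\hat z+(\lambda-1)\hat z\tanh\varrho=0 .
\]
At the wall this is \eqref{core}.

Conversely, take $\hat z$ of the above form with the given trace, and solve \eqref{mom} inward. As $\hat z=O(\xi^\ell)$, the solutions are $O(\xi^{\min(\lambda,\ell)-1}|\ln\xi|)$, hence bounded. The quantity $\partial_t\mathsf z+c\operatorname{div}\mathbf u$ is independent of $t$ and vanishes on the wall by \eqref{core}. It therefore vanishes in the core.

Finally, $\sinh^a\varrho$ solves the equation in \eqref{phi} with $(\lambda^2,L)$ replaced by $(a^2,a(a-1))$. Sturm comparison with $a=1$ and with $a=\ell+1$ gives the two bounds on $\mathcal B$.
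\end{proof}

\begin{theorem}\label{t:DL}
Consider a deflagration bubble satisfying \eqref{M}.
\begin{enumerate}
\item[(a)] If \eqref{DL} fails, there is no mode with real $\lambda\ge1$, for any $\ell\ge0$.
\item[(b)] If \eqref{DL} holds, there are $0<C_1<C_2$ such that every sufficiently large $\ell$ has a mode with real $\lambda\in(C_1\ell,C_2\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:radial} we may assume $\ell\ge1$. Normalize $\kappa=1$. Since $\lambda\Psi_+/q_+=(1+\epsilon)X_{1+}$, conditions \eqref{wall}, \eqref{tang} and \eqref{Theta} give $\delta z_-=-D$, $\vartheta=-\Theta$ and
\[
\lambda\psi_-=\Pi:=\chi_+(\dot y_--\Theta)+\nu(1+\epsilon)(P_1-\Theta).
\]
By Lemma~\ref{l:core}, a mode requires
\begin{equation}\label{disp}
\mathcal D_\ell(\lambda):=(\lambda+1)\Theta+D\mathcal B+\frac L\lambda\,\Pi=0,
\end{equation}
and this condition is sufficient when $\lambda>1$ and $\ell\ge2$. The function $\mathcal D_\ell$ is continuous. By \eqref{Theta}, $\Theta$ is the mean of $P_1,P_2,\dot y_-$ with weights $Z,\lambda,2\chi_+$. It is therefore bounded, and $\Theta\ge\frac13\min(P_1,P_2)>0$.

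(a) From \eqref{Theta},
\[
\dot y_--\Theta=\frac{\alpha_+Z+\beta_+\lambda}{Z+\lambda+2\chi_+},\qquad
P_1-\Theta=\frac{(\beta_+-\alpha_+)\lambda-2\chi_+\alpha_+}{Z+\lambda+2\chi_+}.
\]
Hence
\[
(Z+\lambda+2\chi_+)\,\Pi=\chi_+\alpha_+\Big(Z-\nu\big(2+(\lambda+2)\epsilon\big)\Big)+(\beta_+-\nu\alpha_+)(1+\nu\epsilon)\lambda .
\]
If \eqref{DL} fails, then $\alpha_+\ge0$, and Lemmas~\ref{l:wall} and~\ref{l:H} give $\Pi\ge0$. Thus $\mathcal D_\ell(\lambda)>0$.

(b) Now $\alpha_+<0$. Take $\lambda=C_1\ell>1$ with $C_1\le1$. Since $Z\ge c_0\ell$, we have $\Theta=P_1+O(C_1)$, and so $\Pi=\chi_+\alpha_++O(C_1)$, uniformly in $\ell$. With $\mathcal B\le\ell/\mu$ this gives
\[
\mathcal D_\ell(C_1\ell)\le(\ell+1)\big(C+\chi_+\alpha_+/C_1\big),
\]
where $C$ depends only on the bubble and the law. This is negative for small $C_1$. On the other hand, $\Pi$ is bounded uniformly in $\lambda$ and $\ell$, so
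\[
\mathcal D_\ell(\lambda)\ge\tfrac13\min(P_1,P_2)\lambda-CL/\lambda .
\]
This is positive at $\lambda=C_2\ell$ for large $C_2$, and $\mathcal D_\ell$ has a zero in between.
\end{proof}

\begin{remark}
As a formal check, take the incompressible limit with prescribed speed. Then $Z=\nu(\ell+1)$, $\epsilon=0$, $\dot y_-=P_2=0$ and $D\mathcal B=\ell P_1$. Equation \eqref{disp} becomes
\[
(\ell+1+\ell/\nu)\lambda^2+\big((\ell+1)(2\ell+1)+2\ell\chi_+/\nu\big)\lambda-\chi_+\ell(\ell^2-1)=0,
\]
which is the classical dispersion relation for spherical flames \cite{IL}.
\end{remark}

\section{Linear and nonlinear radial stability}\label{s:stab}

We return to spherical symmetry and assume \eqref{M}. We write $x$ for the coordinate on the fixed intervals $[0,\eta_w]$ and $[\eta_w,\eta_s]$, and $\|\cdot\|_p$ for the norm of $L^p(x^2dx)$ on their union. We also write $V=(V^z,V^\theta)$ and $\zeta=(\zeta_w,\zeta_s)$. Positive constants $c_0$ and $C$ may change from line to line.

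The vector $\tr V$ collects the six boundary values of $V$ at $\eta_w^-$, $\eta_w^+$ and $\eta_s$. We split it into the invariants $V_{\rm out}$ travelling towards the fronts, namely $V^z+V^\theta$ at $\eta_w^-$ and $\eta_s$ and $V^z-V^\theta$ at $\eta_w^+$, and the other three invariants $V_{\rm in}$.

\subsection{Linear estimates}

\begin{lemma}\label{l:flux}
There is a symmetrizer with $\bS\asymp x^2I$ and $Q\ge c_0x^2|V|^2$ such that
\[
\mathcal F:=\Phi(\eta_w^-)-\Phi(\eta_w^+)+\Phi(\eta_s)\ge c_0\big(|\tr V|^2+|\zeta_\tau|^2\big)
\]
whenever \eqref{shock} and \eqref{wall} hold with $\zeta=0$ and $\omega=\zeta_\tau$.
\end{lemma}

\begin{proof}
In the shell, take the positive multiple of $\bS_1$ for which $\Phi(\eta_w^+)=-X_{1+}X_{2+}$. By \eqref{shock}, $\Phi(\eta_s)$ is then a positive multiple of $\omega_s^2$. In the core, take
\[
\bS=\frac{P_1+P_2}{D\,\varpi(\eta_w)}\,\bS_2+a\,\bS_1,\qquad a>0 .
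\]
By \eqref{wall}, up to an error $O(a)(\vartheta^2+\kappa^2)$,
\[
\Phi(\eta_w^-)-\Phi(\eta_w^+)=-(P_1+P_2)\kappa\vartheta+(\vartheta+P_1\kappa)(\vartheta+P_2\kappa)=\vartheta^2+P_1P_2\kappa^2 .
\]
The quantities $\vartheta,\kappa,\omega_s$ determine $\tr V$ and $\zeta_\tau$. The claim follows for small $a$ from Lemmas~\ref{l:wall} and~\ref{l:sym}.
\end{proof}

If $V_{\rm out}=0$, then $\mathcal F\le0$, because $\bS$ is positive and commutes with $J$. If also $\zeta=0$, the lemma forces $V_{\rm in}=0$ and $\zeta_\tau=0$. There are five linearized front conditions, three at the wall and two at the shock. They can therefore be solved for the five unknowns $(V_{\rm in},\zeta_\tau)$:
\begin{equation}\label{bc}
(V_{\rm in},\zeta_\tau)=\mathcal G_0(V_{\rm out},\zeta),\qquad \mathcal G_0\ \text{linear}.
\end{equation}
If \eqref{bc} holds up to an error $G$, then $\tr V$ lies within $C(|\zeta|+|G|)$ of a trace covered by the lemma. Hence
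\begin{equation}\label{flux}
\mathcal F\ge c_0|\tr V|^2-C\big(|\zeta|^2+|G|^2\big).
\end{equation}

Write \eqref{linrad} and \eqref{bc} as $W_\tau=\mathcal LW$ for $W=(V,\zeta)$ in $\mathcal H=L^2(x^2dx;\mathbb C^2)\times\mathbb C^2$. We equip $\mathcal H$ with the norm $\|W\|^2=\int\bar V\cdot\bS\bM V\,dx+|\zeta|^2$. The domain of $\mathcal L$ consists of those $W$ for which $V$ is $C^1$ on each closed interval, $V^\theta(0)=0$, and $V_{\rm in}$ is given by \eqref{bc}. This domain is dense.

\begin{proposition}\label{p:lin}
The closure of $\mathcal L$ generates a $C_0$ semigroup, and $\|e^{\tau\mathcal L}\|\le Ce^{-\gamma_0\tau}$ for some $\gamma_0>0$.
\end{proposition}

\begin{proof}
By \eqref{energy}, \eqref{bc} and \eqref{flux}, there is $K>0$ such that
\begin{equation}\label{diss}
\Re\langle\mathcal LW,W\rangle\le-c_0\|W\|^2+K|\zeta|^2 .
\end{equation}
For $\Lambda\in\mathbb C$, the equation $\Lambda\bM V+JV_x+\bC V=0$ has a regular singular point at $x=0$, with exponents $0$ and $-2$. It has a line of smooth solutions, and these satisfy $V^\theta(0)=0$. The other solutions are not in $L^2(x^2dx)$.

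Consider $(\Lambda-\mathcal L)W=W_0$, where $\Lambda>K$ and the function in $W_0$ is smooth and vanishes near $0$. This is a system of five linear equations in five unknowns: one in the core, two in the shell, and $\zeta$. It is injective by \eqref{diss}, hence solvable. So $\Lambda-\mathcal L$ has dense range, and the Lumer--Phillips theorem gives the semigroup.

By \eqref{diss}, $\mathcal L$ is a bounded rank-two perturbation of the generator of an exponentially stable semigroup. A compact perturbation of such a generator generates a quasi-compact semigroup, and a quasi-compact semigroup is exponentially stable unless its generator has an eigenvalue with nonnegative real part \cite[Section~V.3]{EN}. An eigenvector of the closure solves the differential equation, so it is smooth at $0$. It satisfies \eqref{bc}, since the graph norm controls $H^1$ away from $0$. An eigenvalue $\lambda-1$ thus gives a mode, and $\Re\lambda<1$ by Theorem~\ref{t:radial}.
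\end{proof}

\subsection{Nonlinear stability}
Consider a radial flow with fronts at $\eta_w+\zeta_w(\tau)$ and $\eta_s+\zeta_s(\tau)$. Fix cutoffs $\varphi_w,\varphi_s$, equal to $1$ near $\eta_w,\eta_s$ respectively, with disjoint supports not containing $0$. Straighten the fronts by setting
\[
\Xi=\zeta_w\varphi_w(x)+\zeta_s\varphi_s(x),\qquad \tilde U(\tau,x)=(\tilde z,\tilde\theta)(\tau,x)=U(\tau,x+\Xi).
\]
The size of the data on the hyperboloid $\tau=0$ is
\[
\varepsilon=|\zeta(0)|+\big\|\big(\tilde z-\bar z,\ (\tilde\theta-\bar\theta)\,e_r\big)(0)\big\|_{H^3}.
\]
The norm is taken on the ball $\{x<\eta_w\}$ and the spherical shell $\{\eta_w<x<\eta_s\}$ of $\mathbb R^3$, with $x$ as radial variable.

\begin{theorem}\label{t:main}
Let $\bar U$ be a deflagration bubble satisfying \eqref{M}. There are $\varepsilon_0,\gamma,C>0$ with the following property. Take spherically symmetric data that are smooth in the core and in the shell, unperturbed ahead of the shock, and compatible to all orders at the fronts, with $\varepsilon\le\varepsilon_0$. Then \eqref{euler}, \eqref{RH} and \eqref{law} have a unique piecewise smooth spherically symmetric solution with these two fronts for all $\tau\ge0$, and
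\[
\|\tilde U(\tau)-\bar U\|_{W^{1,\infty}}+|\zeta(\tau)|+|\zeta_\tau(\tau)|\le C\varepsilon e^{-\gamma\tau},
\]
the norm being taken on each interval. In particular, the speeds of the wall and the shock are $\tanh\eta_w+O(\varepsilon t^{-\gamma})$ and $\tanh\eta_s+O(\varepsilon t^{-\gamma})$.
\end{theorem}

Compatibility holds, for example, when the perturbation is supported away from the fronts.

\begin{proof}
\emph{Step 1: the equations.} In the coordinates $(\tau,x)$, \eqref{sys} becomes
\[
\widetilde\bM\,\tilde U_\tau+J\tilde U_x+\mathbf P\mathbf f=0,\qquad
\mathbf P=(1+\Xi_x)(I-\Xi_\tau J\bM)^{-1},\quad \widetilde\bM=\mathbf P\bM,
\]
with $\bM$ and $\mathbf f$ evaluated at $(x+\Xi,\tilde U)$. The matrix $\widetilde\bM$ is again a combination of $I$ and $J$.

Let $V=\tilde U-\bar U-\Xi\bar U'$ and $\mathbf w=(V,\zeta,\zeta_\tau)$. The terms linear in $\Xi$, $\Xi_x$ and $\Xi_\tau$ cancel, by the profile equation $J\bar U'+\mathbf f=0$ and its derivative. Near the axis, Taylor expansion gives
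\[
\mathbf f=\frac{2\theta}\eta\binom10+\theta\,\mathbf h_1(\eta,z)+\frac{\theta^2}\eta\,\mathbf h_2(\eta,z,\theta),
\]
with $\mathbf h_1,\mathbf h_2$ smooth. Therefore
\begin{equation}\label{nl}
\widetilde\bM(x,\mathbf w)V_\tau+JV_x+\bC V=\mathcal R_0(x,\mathbf w)+\frac{(V^\theta)^2}x\,\mathcal R_1(x,V).
\end{equation}
Here $\widetilde\bM$, $\mathcal R_0$ and $\mathcal R_1$ are smooth up to $x=0$, $\mathcal R_0=O(|\mathbf w|^2)$, and $\widetilde\bM(x,0)$ is the matrix $\bM$ of the bubble. By \eqref{bc} and the implicit function theorem, the front conditions are
\begin{equation}\label{nlbc}
(V_{\rm in},\zeta_\tau)=\mathcal G(V_{\rm out},\zeta),\qquad \mathcal G\text{ smooth},\quad \mathcal G(0)=0,\quad d\mathcal G(0)=\mathcal G_0 .
\end{equation}

\emph{Step 2: local theory.} We use two classical results. First, a quasilinear symmetric hyperbolic system with smooth data has a unique local smooth solution, which continues as long as it is bounded in $C^1$ and stays in a compact set of states \cite{Kato,Majda}. Second, the same holds for strictly hyperbolic systems in one space dimension with noncharacteristic free boundaries, if the data are compatible and the boundary conditions give the speeds and the incoming invariants as smooth functions of the outgoing invariants and the positions \cite{LY}.

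We apply the first result to \eqref{euler} near the axis, and the second, using \eqref{nlbc}, away from it. By finite speed of propagation the local solutions patch together. It is thus enough to prove an a priori estimate that controls the $C^1$ norm.

Let $V_i=\partial_\tau^iV$, $\zeta_i=\partial_\tau^i\zeta$, and $\|V\|_{1,p}=\|V\|_p+\|V_x\|_p+\|V^\theta/x\|_p$. Define
\[
\mathcal E=\sum_{i\le3}\big(\|V_i\|_2+|\zeta_i|\big),\qquad
\cN=\mathcal E+\|V\|_{1,\infty}+\|V_1\|_{1,6}+\|V_2\|_{1,2}.
\]
The three-dimensional embeddings $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$ give $\|V_1\|_\infty+\|V_2\|_6\le C\cN$. Also $|\tr V_i|\le C\cN$ for $i\le2$. In particular $\cN$ controls the $C^1$ norm of the three-dimensional perturbation. At $\tau=0$ the equations bound the $i$th time derivative in $H^{3-i}$ by $C\varepsilon$, so $\cN(0)\le C\varepsilon$. From now on we work on a time interval where $\cN\le\delta$, with $\delta$ small.

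\emph{Step 3: source terms.} Differentiating \eqref{nl} and \eqref{nlbc} in $\tau$ gives, for $i\le3$,
\begin{equation}\label{diff}
\widetilde\bM V_{i+1}+J\partial_xV_i+\bC V_i=F_i,\qquad
(V_{i,\rm in},\zeta_{i+1})=\mathcal G_0(V_{i,\rm out},\zeta_i)+G_i .
\end{equation}
Each regular term of $F_i$ is a bounded coefficient times at least two factors $\partial_\tau^a\mathbf w$, with each $a\le i$ and total order at most $i+1$. These factors are $O(\cN)$ in $L^\infty$ for $a\le1$, $O(\cN)$ in $L^6$ for $a=2$, and $O(\cN+|\zeta_4|)$ in $L^2$ for $a=3$.

The singular terms have total order $i$. In them we attach $1/x$ to the less differentiated factor $V^\theta$. This produces either $V^\theta/x$, which is $O(\cN)$ in $L^\infty$, or, only when $i\ge2$, $V_1^\theta/x$, which is $O(\cN)$ in $L^6$. H\"older's inequality now yields
\begin{equation}\label{src}
\begin{gathered}
\|F_0\|_\infty+\|F_1\|_\infty+\|F_2\|_2\le C\cN^2,\qquad \|F_3\|_2\le C\cN(\cN+|\zeta_4|),\\
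|G_i|\le C\cN(\cN+|\tr V_i|),\qquad |\zeta_{i+1}|\le C\big(|\tr V_i|+|\zeta_i|+\cN^2\big).
\end{gathered}
\end{equation}

\emph{Step 4: spatial derivatives.} In the core, $JV_x+\bC V=(V^\theta_x+2V^\theta/x,\,V^z_x)+O(|V|)$, and
\[
\frac{V^\theta(x)}x=\frac1{x^3}\int_0^x\Big(V^\theta_x+\frac{2V^\theta}{x'}\Big)x'^2\,dx' .
\]
Hardy's inequality in the variable $x^3$ gives, for $2\le p\le\infty$,
\[
\|V\|_{1,p}\le C\big(\|JV_x+\bC V\|_p+\|V\|_p\big);
\]
in the shell this bound is immediate. By \eqref{diff},
\[
\|V_i\|_{1,p}\le C\big(\|V_{i+1}\|_p+\|V_i\|_p+\|F_i\|_p\big).
\]
Apply this with $p=2$ and $i\le2$, then with $p=6$ and $i\le1$, then with $p=\infty$ and $i=0$, using the Sobolev embeddings in between. We obtain $\cN\le C(\mathcal E+\cN^2)$, and so $\cN\le C\mathcal E$.

\emph{Step 5: damping.} Let $e_i=\frac12\int V_i\cdot\bS\widetilde\bM V_i\,dx+\frac12|\zeta_i|^2$. The matrix $\bS\widetilde\bM$ is symmetric and comparable to $x^2I$, and $\partial_\tau\widetilde\bM=O(\cN)$. Multiply \eqref{diff} by $\bS V_i$ and integrate. By Lemma~\ref{l:flux}, \eqref{flux}, \eqref{src} and Young's inequality,
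\[
e_i'+c_0\big(\|V_i\|_2^2+|\tr V_i|^2\big)\le C|\zeta_i|^2+C\cN^3 .
\]
The last bound in \eqref{src} turns this into
\[
e_i'+c_0\big(e_i+|\zeta_{i+1}|^2\big)\le C|\zeta_i|^2+C\cN^3 .
\]
Set $e=\sum_{i\le3}a^ie_i$ with a small fixed $a>0$. For $i\ge1$, the term $C|\zeta_i|^2$ is absorbed by the inequality of order $i-1$. By Step~4, $e\asymp\cN^2$, so the cubic terms are absorbed for small $\delta$. Thus, for some $\gamma_1>0$,
\begin{equation}\label{damp}
e'+2\gamma_1e\le C|\zeta|^2 .
\end{equation}

\emph{Step 6: conclusion.} Choose a linear map $\mathcal J$ that sends three numbers to a piecewise smooth function supported near the fronts, having these numbers as incoming traces and zero outgoing traces. Then $W=(V-\mathcal JG_{0,\rm in},\zeta)$ lies in the domain of $\mathcal L$. Since $\partial_\tau G_0=G_1$, \eqref{src} gives $\|W_\tau-\mathcal LW\|\le C\cN^2$. By Proposition~\ref{p:lin} and Duhamel's formula,
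\[
|\zeta(\tau)|\le Ce^{-\gamma_0\tau}\cN(0)+C\int_0^\tau e^{-\gamma_0(\tau-\tau')}\cN(\tau')^2\,d\tau' .
\]
Fix $0<\gamma<\min(\gamma_0,\gamma_1)$ and let $\cN_*(\tau)=\sup_{\tau'\le\tau}e^{\gamma\tau'}\cN(\tau')$. Then
\[
|\zeta(\tau)|\le Ce^{-\gamma\tau}\big(\cN(0)+\delta\,\cN_*(\tau)\big).
\]
Inserting this in \eqref{damp} gives $\cN_*\le C(\cN(0)+\delta\cN_*)$. For small $\delta$ we conclude that $\cN(\tau)\le C\varepsilon e^{-\gamma\tau}$.

If $C\varepsilon_0<\delta$, this improves the assumption $\cN\le\delta$. By Step~2 the solution is then global, and the estimate holds for all $\tau\ge0$. Finally, $e^\tau\asymp t$ behind the shock, and a front at $\eta_*+\zeta$ has speed $\tanh(\eta_*+\zeta+\operatorname{artanh}\zeta_\tau)$. This gives the statement on the speeds.
\end{proof}

\end{document}
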